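# Aging in the Sinai model: exact response, partial rejuvenation, and memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time, disorder-averaged linear response of a particle in a Brownian potential after a sequence of temperature steps. After a direct quench the aging susceptibility is $\frac{26}{35}T^3\log^3 t_w/\omega t_w$, which proves a prediction of Bouchaud and fixes its amplitude. A temperature drop restarts aging, but not as a fresh quench would. The signal is smaller by one logarithm, and its weight relative to the stationary part is an explicit function of the ratio of two temperatures. This function identifies one particular earlier stage of the thermal history. Memory after a cycle is perfect to leading order below a sharp threshold on the length of the cycle, and is lost above it. The proof writes the response as a product of two densities, one in the potential and one in the inverted potential.

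## 1 Introduction

The a.c. susceptibility of a glassy magnet held at a temperature $T_1$ decays slowly with the waiting time $t_w$. Cooling to $T_2$ restarts the decay (*rejuvenation*), and on reheating the old curve is resumed (*memory*). Bouchaud [1] argued that both effects can occur in a fixed landscape, without temperature chaos, and took the Sinai model [2,3,4] as an explicit example. His scenario has three parts:

- after a quench, the aging susceptibility behaves as $\log^3t_w/\omega t_w$;
- a temperature drop acts as a new quench inside the occupied valley;
- a valley reached after a time $t_1$ at $T_1$ is kept at $T_2$ up to the time $t_1^{T_1/T_2}$.

The support for this picture has been heuristic or numerical. At constant temperature, the renormalization group of Le Doussal, Monthus and Fisher [5,6] gives two-time functions, and identifies the rare barriers and degenerate wells that dominate disorder averages. Sales, Bouchaud and Ritort [7] simulated temperature cycles and found partial rejuvenation and a transient "memory anomaly". Jönsson *et al.* [8] argued, for droplets, that a shift produces a transient proportional to $\Delta T$ which is carried by degenerate excitations. The rigorous results known to us concern localization, aging of the position and the spectrum, all at constant temperature [2,3,4,9,10].

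Here we obtain the response itself, with its constants and with proof, for histories with any finite number of steps. The first and third parts of the scenario are confirmed. The second has to be corrected. The rare configurations involved are those of [5], and the physical mechanism is the one discussed in [8]. The new points are the law for a general history, its amplitudes, and the control of all other configurations.

## 2 Three types of aging

### 2.1 The model

Let $V$ be a standard two-sided Brownian motion. At temperature $T$ the particle is the diffusion with generator
$$\mathcal L=e^{U}\partial_x e^{-U}\partial_x,\qquad U=V/T .$$
It starts at the origin. We write $\mathbb P,\mathbb E$ for the disorder, $P_x,E_x$ for the thermal noise, and $\tau_y$ for the hitting time of $y$. A temperature-dependent pinning strength $\Upsilon(T)$, as in [1], only replaces each $T$ by $T/\Upsilon(T)$ and rescales the force.

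The *history* consists of $K\ge0$ stages at temperatures $T_j$, with durations
$$t_j=\theta_j\,t^{\gamma_jT/T_j},\qquad \theta_j,\gamma_j>0 .$$
The system is then kept at $T$ and observed on the time scale $t\to\infty$. We put
$$\Gamma=T\log t,\qquad \Gamma_j=T_j\log t_j=\gamma_j\Gamma+O(1).$$
The *level* $\Gamma_j$ is the height of the barriers that stage $j$ can cross.

Time is counted from the end of the history. A force impulse at time $s$ displaces the particle by the impulse divided by $T$. The averaged response of the position at time $s+u$ is therefore
$$R(s,u)=\frac1T\,\mathbb E\,E\Big[\partial_xE_x(X_u)\big|_{x=X_s}\Big].$$
We write $R\simeq C(t)R_0$ if the measure $su\,tR(ts,tu)\,ds\,du/C(t)$ converges vaguely on $[0,\infty)^2$ to $su\,tR_0(ts,tu)\,ds\,du$. In other words, $R\sim C R_0$ after averaging over time windows of arbitrarily small relative width.

### 2.2 Role of the thermal history

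Let $\eta,\eta'$ have the logistic distribution function $\mathsf s(v)=1/(1+e^{-v})$. Let $Z(b)=\int_{\mathbb R}e^{-b\mathcal B(x)}dx$, where $\mathcal B$ is a two-sided three-dimensional Bessel process, and let $Z'$ be a copy of $Z$. All four objects are independent. Define
$$A(r)=\tfrac12\,\mathbb E\,|\eta-r\eta'+\zeta|-1,\qquad \zeta=r\log\frac{Z(1/r)}{Z'(1/r)}-\log\frac{Z(1)}{Z'(1)}. \tag{1}$$

**Theorem.** *Let $i$ be the last stage with $\gamma_i\ge1$.*

**(a) Fresh aging.** *If there is no such stage, in particular after a direct quench,*
$$R(s,u)\simeq\frac{26}{35}\,\frac{T^3\log^3t}{s+u}.$$

**(b) Partial rejuvenation.** *If $\gamma_i>1$, then with $\gamma=\max_j\gamma_j$,*
$$R(s,u)\simeq\Big(\frac8{15}+\frac{16}{63\gamma^2}\Big)T^3\log^2t\,\Big[\frac1u+\frac{A(T_i/T)}{s+u}\Big].$$
*Moreover $A(r)\ge(r-1)/2$ for all $r>0$, and $A(r)=(r-1)/2+O((r-1)^2)$ near $r=1$.*

**(c) Memory.** *If $T_i=T$, $\gamma_i=1$, and all other $\gamma_j<1$, then*
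$$R(s,u)\simeq\frac{26}{35}\,\frac{T^3\log^3t}{t_i+s+u}.$$

The remaining borderline histories with $\gamma_i=1$ are not treated here.

### 2.3 Aging in the a.c. susceptibility

Switch the oscillating field on with a smooth ramp $\mathsf w$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Then
$$\chi''(\omega,t_w)=\int_0^{t_w}\mathsf w(1-u/t_w)\,R(t_w-u,u)\sin\omega u\,du .$$
The theorem gives its limit as $t\to\infty$ with $t_w/t$ and $\omega t$ fixed, after averaging $t_w$ over a narrow window. Integrating by parts, and dropping terms that decay faster than any power of $\omega t_w$, we find in the three cases
$$\chi''_{a}\simeq\frac{26}{35}\frac{T^3\log^3t}{\omega t_w},\qquad \chi''_c\simeq\frac{26}{35}\frac{T^3\log^3t}{\omega(t_i+t_w)},$$
$$\chi''_b\simeq\Big(\frac8{15}+\frac{16}{63\gamma^2}\Big)T^3\log^2t\,\Big[\frac\pi2+\frac{A(T_i/T)}{\omega t_w}\Big]. \tag{2}$$

The powers of $\log t$ have a simple origin. A particle which jumps by a distance $\Gamma^2$ responds as $\Gamma^4$. After a quench all valleys are populated, and it suffices that one barrier be close to $\Gamma$, which has probability of order $1/\Gamma$. After a stage of higher level the particle already sits in the deepest accessible well. It can then only move to a well of almost the same depth, and this costs a second factor $1/\Gamma$.

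## 3 The response as a product of two densities

### 3.1 Duality

Let $\tilde X$ be the diffusion at temperature $T$ in the potential $-V$. Its scale function and speed measure are those of $X$ exchanged, so that $P_x(X_u>y)=\tilde P_y(\tilde X_u<x)$ (Siegmund duality [11]; see [12] for the supersymmetric version). Integration over $y$ gives
$$\partial_xE_xX_u=\tilde\rho_u(x),$$
where $\tilde\rho_u$ is the density of dual particles started from Lebesgue measure. By translation invariance, we may also start $X$ from Lebesgue measure at the beginning of the history. If $\rho_s$ is its density at time $s$, then
$$R(s,u)=T^{-1}\,\mathbb E[\rho_s(0)\tilde\rho_u(0)].$$

Fix $p,q>0$ and put $\lambda=p/t$, $\mu=q/t$. Let $G_\lambda$ be the resolvent kernel. For $a=1,2$ define
$$\nu_0=\rho_0,\quad \nu_a=\lambda\nu_{a-1}G_\lambda,\qquad \tilde\nu_0=1,\quad\tilde\nu_a=\mu\tilde\nu_{a-1}\tilde G_\mu .$$
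These are the densities after $a$ exponentially distributed periods. With $F=t\,\nu_2(0)\tilde\nu_2(0)$ we have
$$T^{-1}\mathbb EF=p^2q^2\iint su\,e^{-ps-qu}\,tR(ts,tu)\,ds\,du. \tag{3}$$
Since $R\ge0$, the continuity theorem for Laplace transforms reduces the theorem to the asymptotics of $\mathbb EF$. Constants below may depend on $p,q$ and on the parameters of the history.

Put $f_a=e^U\nu_a$ and $g_a=e^{-U}\tilde\nu_a$. Reversibility gives $(\lambda-\mathcal L)f_a=\lambda f_{a-1}$. The current is $J_a=-e^{-U}f_a'$.

### 3.2 A bound valid in every sample

Let $Q(x)$ be the total mass of the particles that visit $x$ during the history or the two exponential periods. Define $\tilde Q$ in the same way for the dual.

**Lemma 1.** *For $a,b\in\{1,2\}$ and every integer $d\geq1$,*
$$t\,\nu_a\tilde\nu_b\le CQ\tilde Q,\qquad |J_a|\le\lambda Q,\qquad \mathbb E\,Q(0)^d\le C_d\Gamma^{2d}.$$
*The last two bounds also hold for the dual.*

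*Proof.* Let $\psi_-$ and $\psi_+$ be the positive increasing and decreasing solutions of $\mathcal L\psi=\lambda\psi$, and put $\alpha_\pm=|\psi_\pm'|/\psi_\pm$. Let $Q_\pm(x)$ be the integral of $\nu_{a-1}(y)E_ye^{-\lambda\tau_x}$ over $y\gtrless x$. The usual formula for the Green function gives
$$G_\lambda(x,x)=\frac1{\alpha_-+\alpha_+},\qquad \nu_a=\lambda\frac{Q_-+Q_+}{\alpha_-+\alpha_+},\qquad J_a=\lambda\frac{\alpha_+Q_--\alpha_-Q_+}{\alpha_-+\alpha_+},$$
and $Q_-+Q_+\le Q$. The functions $e^{-U}|\psi_\pm'|$ solve the dual equation, so $\tilde\alpha_\pm=\lambda/\alpha_\pm$. Hence $G_\lambda(x,x)\tilde G_\lambda(x,x)\le1/4\lambda$. Resolvents decrease with their parameter, and the first two bounds follow.

Integrating the equation for $\psi_-$ twice gives, for $m<z$,
$$E_me^{-\lambda\tau_z}\le\Big(1+\lambda\iint_{m<x<y<z}e^{U(y)-U(x)}dx\,dy\Big)^{-1}. \tag{4}$$
The same bound holds for stage $j$, with $\lambda=1/t_j$ and $U=V/T_j$, and $P_m(\tau_z\le t_j)\le e\,E_me^{-\tau_z/t_j}$.

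Cut the line into cells of length $\Gamma^2$. For different cells the right sides of (4) are independent. By Brownian scaling each is at most $1/2$ with probability bounded below. The averaged probability of crossing a block of cells within one stage or period is therefore exponentially small in the number of cells.

Now divide the cells between $y$ and $0$ into $K+2$ blocks of nearly equal size. A particle going from $y$ to $0$ crosses one of these blocks within a single stage or period. Thus $\mathbb E P_y(\text{visit }0)\le Ce^{-c|y|/\Gamma^2}$. In the $d$-fold integral for $Q^d$, keep only the factor with the largest $|y|$. This gives the moment bound. ∎

By Hölder's inequality, for every event $B$ and every $\epsilon>0$,
$$\mathbb E[F;B]\le C_\epsilon\Gamma^4\,\mathbb P(B)^{1-\epsilon}. \tag{5}$$
We may therefore discard events of probability $O(\Gamma^{-5/4})$ in cases (a) and (c), and $O(\Gamma^{-9/4})$ in case (b).

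## 4 From diffusion to hopping

### 4.1 The landscape

Put $\delta=\log^2\Gamma$ and $h=\Gamma-\delta$. A quantity is *negligible*, written $\approx0$, if it is $O(\Gamma^Ce^{-c\delta})$. We write $\varepsilon$ for any bound of the form $\Gamma^Ce^{-\delta/T}$.

A point is an $h$-minimum if, on both sides of it, $V$ rises by $h$ before taking a lower value. The $h$-maxima are defined symmetrically. A *slope* is the path between consecutive $h$-extrema, with height $H\ge h$ and length $\ell$. A *valley* is the interval between consecutive $h$-maxima. Two slopes with a common top are *partners*.

We use the following result of Neveu and Pitman [13], recalled in [10].

> The $h$-extrema form a stationary renewal process. The slopes are independent and have mean length $h^2$, except that the slope $\sigma_0$ covering the origin is biased by its length. After an $h$-minimum, $V$ is a three-dimensional Bessel process until it has risen by $h$, and a Brownian motion afterwards. The slope ends at the maximum that precedes the first drop of size $h$. In particular $H-h$ is exponential with mean $h$.

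We number the slopes from left to right. By reflection we may assume that $\sigma_0$ is rising, so that its partner is $\sigma_1$.

Let $\mathbf B_H$ be the law of the Bessel process stopped on reaching $H$. A Brownian motion started at $h$ and stopped at $H$ has, on the event that it stays positive, $h/H$ times the Bessel law. An unbiased slope therefore has the law
$$\frac{dH}H\,\mathbf B_H(\,\cdot\,;\text{ no drop of size }h),\qquad H\ge h. \tag{6}$$
The restriction in (6) has $\mathbf B_H$-probability $(H/h)e^{-(H-h)/h}$.

The *bottom piece* of a slope is the part up to its first passage at height $\sqrt\Gamma$ above the bottom. The *top piece* is defined symmetrically from the top. The law $\mathbf B_H$ is invariant under reversal [14, Ch. VII]. Together with the Markov property, this shows that under $\mathbf B_H$ the two end pieces and the middle are independent. The end pieces have the law $\mathbf B_{\sqrt\Gamma}$.

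We call a slope

- *critical* if $H\le\Gamma+2\delta$;
- *clean* if its end pieces are shorter than $\Gamma^{3/2}$ and its middle stays $3\delta$ away from both extreme values.

A slope is critical with probability $O(\delta/\Gamma)$. A Bessel process at $\sqrt\Gamma$ returns to $3\delta$ with probability $3\delta/\sqrt\Gamma$. By (6), being unclean thus costs a factor $\Gamma^{-1/2+o(1)}$, whether or not the slope is critical. The same factor is paid for having the origin in an end piece of $\sigma_0$.

From now on we assume that, in the window $|x|\le\Gamma^2\delta^2$:

1. $|V(x)-V(y)|\le1$ whenever $|x-y|\le1/\Gamma$;
2. every interval of length $\Gamma^2\delta$ contains a rise and a fall larger than twice each of $\Gamma,\Gamma_1,\dots,\Gamma_K$;
3. there are at most $\delta^3$ extrema of level $\Gamma/3$;
4. $Q,\tilde Q\le\Gamma^3$.

These properties fail with probability smaller than any power of $\Gamma$. The first three are standard Brownian estimates. For the fourth, apply Lemma 1 at the two ends of the window, since a particle from outside must pass through one of them. By property 2, the length bias of $\sigma_0$ changes probabilities by a factor at most $2\delta$.

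### 4.2 The hopping equations

For a slope $\sigma$ with bottom $m$ and top $z$, let $W_m=\int e^{-U}$ over the valley of $m$. Let $\tilde W_z=\int e^U$ between the two minima adjacent to $z$. Define the Kramers rate, the populations and the fluxes by
$$k_\sigma=\frac1{W_m\tilde W_z},\qquad n_a(m)=f_a(m)W_m,\qquad\tilde n_a(z)=g_a(z)\tilde W_z,$$
$$\phi_a(\sigma)=k_\sigma n_a(m),\qquad \Phi(\sigma)=f_2(m)g_2(z)=\phi_2(\sigma)\,\tilde n_2(z).$$
Property 1 gives
$$tk_\sigma\le\Gamma^Ce^{(\Gamma-H)/T}. \tag{7}$$

On $\sigma$, put $\xi_\sigma(x)=|\int_m^xe^U|/\tilde W_z$ and $\tilde\xi_\sigma(x)=|\int_x^ze^{-U}|/W_m$. Let $\Pi_m(x)$ be the probability that $m$ is the first $h$-minimum hit from $x$. It equals $1-\xi$ on the two slopes with bottom $m$, equals $\xi$ on their partners, and vanishes elsewhere.

Put $N_a(m)=\int\nu_a\Pi_m$ for $a=0,1,2$. Let $\phi_a^{\rm out}$ be the sum of $\phi_a$ over the two slopes with bottom $m$, and $\phi_a^{\rm in}$ the sum over their partners. The dual quantities are defined by exchanging minima and maxima.

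**Lemma 2.** *For $a=1,2$:*

(i) *$n_a(m)$ equals the $\nu_a$-mass of the valley up to $O(\varepsilon)$. In particular $n_a(m)\le\Gamma^C$.*

(ii) $\lambda N_a(m)+\phi_a^{\rm out}=\lambda N_{a-1}(m)+\phi_a^{\rm in}$.

(iii) $N_a(m)=n_a(m)+O\big(\varepsilon(1+t\phi_a^{\rm in}+t\phi_a^{\rm out})\big)$.

*The dual statements also hold. With $\xi=\xi_{\sigma_0}(0)$ and $\tilde\xi=\tilde\xi_{\sigma_0}(0)$,*
$$F=t\big[(1-\xi-\tilde\xi)\Phi(\sigma_0)+\xi\,\Phi(\sigma_1)+\tilde\xi\,\Phi(\sigma_{-1})\big]+O(\varepsilon). \tag{8}$$

*Proof.* A rising slope $[m,z]$ has no drop of size $h$, so
$$e^{U(x)-U(y)}\le te^{-\delta/T}\qquad(m\le x\le y\le z). \tag{9}$$
Lemma 1 gives $|f_a(y)-f_a(m)|\le\lambda\Gamma^3\int_m^ye^U$. With (9) this yields $\int_\sigma|\nu_a-f_a(m)e^{-U}|=O(\varepsilon)$, which proves (i).

For (ii), integrate $\lambda(\nu_a-\nu_{a-1})=(e^{-U}f_a')'$ against $\Pi_m$. The function $e^{-U}\Pi_m'$ is constant between minima.

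The difference between $N_a(m)$ and the mass of the valley consists of four terms $\pm\int_\sigma\nu_a\xi_\sigma$. In each, replace $\nu_a$ by $e^{-U}$ times the value of $f_a$ at the bottom of $\sigma$. By (9), the term is $O(\varepsilon+\varepsilon t\phi_a(\sigma))$. This proves (iii).

For (8), let $I=\sigma_0\cup\sigma_1=[m,m']$, and let $G^I$ be the Green function with killing at the ends. By (9),
$$\Theta=\int_IG^I(y,y)\,dy\le\varepsilon t .$$
Condition a particle started at $x$ to hit $y$ before leaving $I$. The conditioning does not change the diagonal of the Green function, and the diagonal bounds the other entries. The conditional mean of $\tau_y$ is thus at most $\Theta$. Since $f_a$ is the resolvent of a nonnegative function,
$$f_a(x)\ge E_x[e^{-\lambda\tau_y}]\,f_a(y)\ge(1-\lambda\Theta)\,\frac{G^I(x,y)}{G^I(y,y)}\,f_a(y).$$
Multiplying by $G^I(y,y)$ and integrating over $y$ gives $G^If_a\le2\Theta f_a$ pointwise.

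The harmonic interpolation of $f_2$ on $I$ takes at the origin the value $\bar f=f_2(m)+\xi[f_2(m')-f_2(m)]$. It differs from $f_2(0)$ by
$$\lambda G^I(f_1-f_2)(0)=O(\varepsilon)(f_1+f_2)(0).$$
The same holds for $g_2$ and its interpolation $\bar g$ on $\sigma_{-1}\cup\sigma_0$. By Lemma 1, $F=t\bar f\bar g+O(\varepsilon)$.

Finally, the bound on the currents gives $|\bar f-f_2(m)|\le\lambda\Gamma^3\int_m^0e^U$ and $|\bar g-g_2(z)|\le\mu\Gamma^3\int_0^ze^{-U}$. By (9), the product of these two differences is $O(\varepsilon/t)$. Expanding $\bar f\bar g$ and dropping this product gives (8). ∎

By (7), a slope with $H>\Gamma+\delta$ has $t\phi_a$, $t\tilde\phi_a$ and $t\Phi$ of order $\varepsilon$. Every slope has $t\Phi\le\Gamma^Ce^{\delta/T}$. If the origin lies in the middle of a clean slope, then $\xi,\tilde\xi\le\Gamma^Ce^{-3\delta/T}$, and (8) reduces to
$$F\approx t\,\Phi(\sigma_0). \tag{10}$$

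### 4.3 One barrier and two wells

Let $m,z,m'$ be the extrema of $\sigma_0\cup\sigma_1$, and $k,k'$ the rates of these two slopes. Put $D_p(x)=p^2/(p+x)^2$.

**Lemma 3.** *If $\sigma_0$ is the only critical slope among $\sigma_{-8},\dots,\sigma_8$, then with $x=tk$,*
$$t\Phi(\sigma_0)\approx N_0(m)\tilde N_0(z)\,x\,D_p(x)D_q(x). \tag{11}$$
*If $\sigma_0$ and $\sigma_1$ are the only ones, put $x=t(k+k')$, $v=\log(k'/k)$ and $M=N_0(m)+N_0(m')$. Then*
$$t\Phi(\sigma_0)\approx\tilde N_0(z)\,x\,\mathsf s(-v)D_q(x)\Big[M\mathsf s(v)+\big(N_0(m)-M\mathsf s(v)\big)D_p(x)\Big]. \tag{12}$$

*Proof.* In the first case, (ii) gives $t\phi_a(\sigma_0)\le\Gamma^C$, so (iii) gives $N_a=n_a+O(\varepsilon)$. Then (ii) reads
$$(p+x)n_1=pN_0+O(\varepsilon),\qquad(p+x)n_2=pn_1+O(\varepsilon).$$
Hence $n_2=D_p(x)N_0+O(\varepsilon)/(p+x)$. In both cases the dual well $z$ has total exit rate $x/t$, up to $O(\varepsilon/t)$, and inflow $O(\varepsilon/t)$. The same argument gives $\tilde n_2=D_q(x)\tilde N_0+O(\varepsilon)/(q+x)$. This proves (11).

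In the second case, $tk=x\,\mathsf s(-v)$. If $x>e^{\delta/2T}$, then $x\tilde n_2\approx0$ and both sides of (12) are negligible. Otherwise the errors in (iii) are negligible. Up to negligible terms, (ii) is then the resolvent equation of a two-state chain with rates $k,k'$. That resolvent is an $\ell^1$ contraction, and applying it twice gives the bracket in (12). ∎

## 5 What the thermal history leaves behind

It remains to find the initial populations. If $\sigma_0$ and $\sigma_1$ are clean, the dual one is
$$\tilde N_0(z)=\ell_0+\ell_1+O(\Gamma^{3/2}). \tag{13}$$

### 5.1 Confinement and local equilibrium

The next two lemmas are variants of the classical localization estimates [3].

**Lemma 4.** *Consider consecutive stages of levels at most $\Lambda$, and points $m\le y<z$ such that*
$$V(z)\ge V(m)+\Lambda+c\delta,\qquad V(z)\ge\max_{[m,y]}V+c\delta .$$
*Up to a negligible probability, a particle starting to the left of $y$ never reaches the first point beyond $y$ where $V=V(z)-c\delta/(K+1)$. The mirror statement also holds.*

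*Proof.* Let $y_0=y$, and let $y_j$ be the first point beyond $y$ where $V=V(z)-c\delta(1-\frac j{K+1})$. Suppose that the $j$-th of these stages starts to the left of $y_{j-1}$. By the scale function and property 1, the probability of reaching $y_j$ without first visiting $m$ is negligible. By (4), so is the probability of going from $m$ to $y_j$ during the stage. ∎

By properties 2 and 4, only particles starting within $O(\Gamma^2\delta)$ of the origin matter. Negligible probabilities therefore give negligible masses.

Call a level $\Lambda\ge\Gamma/2$ *generic* if all $(\Lambda-\delta)$-slopes in the window are higher than $\Lambda+\delta$. All such heights are differences between values at $\Gamma/3$-extrema, so there are at most $\delta^6$ of them. Consequently every interval of length $c\Gamma$ above $\Gamma/2$ contains a generic level.

**Lemma 5.** *Let $\Lambda\le\Gamma_j$ be generic. Start a particle between two consecutive $\Lambda$-minima and run it at $T_j$ for the time $t'=e^{\Lambda/T_j}$. Up to a negligible total variation, its law is a mixture of the Gibbs measures of the two $\Lambda$-valleys. The weights are the probabilities of hitting either minimum first.*

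*Proof.* As in (9), the mean time to hit one of the two minima, say $m$, is negligible compared with $t'$. By (4), the particle then stays in the valley of $m$, so we may reflect it at the ends.

Let $\pi$ be the Gibbs measure of the valley and $p_s$ the transition density relative to $\pi$. The identity $E_\pi e^{-\lambda\tau_m}=[\lambda\int e^{-\lambda s}p_s(m,m)ds]^{-1}$ gives, as $\lambda\to0$,
$$\int_0^\infty(p_s(m,m)-1)\,ds=E_\pi\tau_m .$$
The integrand decreases, so
$$4\|P_s(m,\cdot)-\pi\|_{TV}^2\le p_{2s}(m,m)-1\le E_\pi\tau_m/2s .$$
Again as in (9), this is negligible for $s\ge t'/2$. ∎

Apply Lemma 5 to the final part of stage $j$. All but a negligible mass then lies within $\delta/4$ of the lowest value of its $\Lambda$-valley. Such points $y$ have the following property.

**(S)** *To reach from $y$ a point lower than $V(y)-\delta/4$, one must climb to at least $V(y)+\Lambda$.*

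### 5.2 Cases (a) and (c)

If none of $\sigma_{-1},\sigma_0,\sigma_1$ is critical, (8) gives $F\approx0$. Otherwise we discard the samples in which $\sigma_{-8},\dots,\sigma_8$ include a second critical slope or an unclean slope, and those with the origin in an end piece. They have probability at most $\Gamma^{-3/2+o(1)}$. By (10), we are left with the case where $\sigma_0$ is the critical slope, and (11) applies.

In case (a) all levels are below $(1-c)\Gamma$. By Lemma 4, a particle which starts outside the top pieces stays in its valley, at points where $\xi\approx0$. Hence
$$N_0(m)=\ell_{-1}+\ell_0+O(\Gamma^{3/2}). \tag{14}$$

In case (c), use (S) at the end of stage $i$, with a generic level in $[\Gamma/2,2\Gamma/3]$. No point of a top piece satisfies (S). By Lemma 4, the later stages change $N_0(m)$ negligibly. Deleting these stages from the history therefore changes $\mathbb EF$ by $o(\Gamma^3)$.

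For the truncated history the response is $R^{(a)}(t_i+s,u)$. Here $R^{(a)}$ is the response after the stages that precede $i$, which fall under case (a). In (3), this shift amounts to multiplying the integrand for $R^{(a)}$ by the bounded continuous function $e^{p\theta_i}(s-\theta_i)_+/s$. So (c) follows from (a).

### 5.3 Case (b): a single barrier gives no signal

Discard the samples with three critical slopes among $\sigma_{-8},\dots,\sigma_8$, which have probability at most $\Gamma^{-3+o(1)}$. A *pair* consists of two critical partners. We claim that
$$t\Phi(\sigma)\approx0\quad\text{for each }\sigma\in\{\sigma_{-1},\sigma_0,\sigma_1\}\text{ that is not in a pair.} \tag{15}$$

Use (S) at the end of stage $i$, with a generic level between $(1+c)\Gamma$ and $\Gamma_i$. It has two consequences.

- On any $h$-slope the mass lies within $\delta/4$ of the lowest value, because the bottom can be reached by climbing less than $h$. If the slope is higher than $\Gamma+\delta$, the potential between this mass and the bottom stays at least $\delta$ below the top. By Lemma 4, the later stages leave this mass where $\xi\approx0$.
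- If a slope has $H\le\Gamma+\delta$ and its partner is not critical, its valley is empty. Indeed the next minimum is lower by more than $\delta$, and it can be reached from any point of the valley by climbing at most $\Gamma+\delta$.

Now take $\sigma$ as in (15), with bottom $m$. By (7) we may assume $H\le\Gamma+\delta$, so its valley is empty. The inflow into $m$ comes from the partner of $\sigma$, which is not critical, and from one other slope $\sigma''$.

If $\sigma''$ is higher than $\Gamma+\delta$, then $N_0(m)\approx0$ and $t\phi_a^{\rm in}\approx0$. All terms in Lemma 2(ii) are nonnegative. It follows that $N_a(m)\approx0$ and $t\phi_a(\sigma)\approx0$, first for $a=1$ and then for $a=2$.

If $\sigma''$ is not higher than $\Gamma+\delta$, it is the second critical slope. Its partner is not critical, and neither is the other slope that feeds its bottom. The previous case therefore applies to $\sigma''$. Its valley is empty and stays so, and $t\phi_a(\sigma'')\approx0$. The same argument now applies to $\sigma$. This proves (15).

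### 5.4 Case (b): the populations of a pair

By (8) and (15), only samples with a pair next to the origin contribute. They have probability at most $\Gamma^{-2+o(1)}$. Among them we discard those in which:

- the origin is in an end piece, or some slope in the window is unclean; or
- the values of $V$ at two $h$-extrema in the window, not both belonging to the pair, differ by an amount within $4\delta$ of $0$ or of some $\Gamma_j$ with $\gamma_j>1$.

Each such difference involves an independent slope height whose density is at most $1/h$. The second condition therefore costs a factor $O(\delta^7/\Gamma)$, and the discarded samples have probability at most $\Gamma^{-5/2+o(1)}$. By (10) and (15), the pair may be taken to be $\sigma_0,\sigma_1$, and (12) applies. All levels $\Gamma_j$ with $\gamma_j>1$ are now generic.

Let $\Gamma_*=\max_j\Gamma_j$, and consider a $\Gamma_*$-valley with bottom $m_*$. Let $S$ be the union of the two bottom pieces at $m_*$. If $m_*$ is $m$ or $m'$, include the bottom pieces at both. Every point of the valley lower than $V(m_*)+\delta$ belongs to $S$.

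Follow a particle that starts in this valley, outside the top pieces at its two ends. By Lemma 4 it stays in the valley and away from its ends. By Lemma 5 it is in $S$ after a stage of level $\Gamma_*$.

Choose $\gamma'>1$ smaller than every $\gamma_j$ that exceeds $1$. From then on, by Lemma 4, stages with $\gamma_j\le1$ keep the particle in the component of $\{V<V(m_*)+\gamma'\Gamma\}$ containing $m_*$. By Lemma 5, each stage with $\gamma_j>1$ brings it to the Gibbs measure of the $\Gamma_j$-valley of $m_*$, which is carried by $S$. The last such stage is $i$. After it, no $h$-slope is climbed.

The excluded starting points have total mass $O(\delta^3\Gamma^{3/2})$. Up to this error,
$$M=\mathbf 1_{\mathcal E_-\cap\mathcal E_+}(\ell_0+\ell_1+L_-+L_+),\qquad N_0(m)=M\,\mathsf s(v_i),$$
$$v_i=\frac{H_0-H_1}{T_i}+\log\frac{Z(1/T_i)}{Z'(1/T_i)}. \tag{16}$$
The notation is as follows.

- $\mathcal E_-$ is the event that, going left from $m$, the potential rises by $\Gamma_*$ before returning to its starting value. $\mathcal E_+$ is the same event going right from $m'$. For the samples that we kept, both occur exactly when $m$ or $m'$ is a $\Gamma_*$-minimum.
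- $L_\pm$ is the distance along the corresponding outer path to the maximum that precedes its first drop of size $\Gamma_*$.
- $Z(b)=\int e^{-b(V-V(m))}$ over the two bottom pieces at $m$, and $Z'(b)$ is the same integral at $m'$.

## 6 The disorder average

### 6.1 Separating lengths from rates

For clean slopes, up to negligible relative errors,
$$k=\frac{e^{-H_0/T}}{Z\tilde Z},\qquad k'=\frac{e^{-H_1/T}}{Z'\tilde Z}. \tag{17}$$
Here $Z,Z'$ are taken at $b=1/T$, and $\tilde Z=\int e^{(V-V(z))/T}$ over the two top pieces at $z$.

Insert (13), (14), (16) and (17) into (11) and (12). The resulting error is at most $\Gamma^{7/2+o(1)}$. It occurs with probability $\Gamma^{-1+o(1)}$ in case (a) and $\Gamma^{-2+o(1)}$ in case (b), so it does not affect the leading order. The explicit expressions are bounded by a constant times a product of two lengths. They therefore obey (5), and we may restore the discarded samples.

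The length bias of $\sigma_0$ supplies a factor $\ell_0/h^2$. By (6), a critical slope may be given the law $\Gamma^{-1}dH\,\mathbf B_H$, with relative error $O(\delta/\Gamma)$ in total variation. Removing the end pieces changes each length by $O(\Gamma)$ in every moment. After this change, given the critical heights, the lengths and the events $\mathcal E_\pm$ are independent of $Z,Z',\tilde Z$.

Each critical length divided by $\Gamma^2$ converges, with all moments, to the hitting time $\vartheta$ of $1$ by the Bessel process. From $\mathbb Ee^{-a\vartheta}=\sqrt{2a}/\sinh\sqrt{2a}$,
$$\mathbb E\vartheta=\tfrac13,\qquad\mathbb E\vartheta^2=\tfrac7{45},\qquad\mathbb E\vartheta^3=\tfrac{31}{315}.$$

As $\Gamma\to\infty$, $Z$ and $Z'$ increase to the integrals of Section 2.2, and $\tilde Z$ has a limit of the same kind. Their logarithms have bounded moments. Indeed $\mathbb EZ(b)\le4/b^2$, and $Z(b)$ is at least $e^{-b}$ times a copy of $\vartheta$, which has finite negative moments.

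### 6.2 Fresh aging

In case (a) the lengths give
$$\frac{\mathbb E[\ell_0(\ell_{-1}+\ell_0)(\ell_0+\ell_1)]}{h^2}\sim\Gamma^4\,\mathbb E[\vartheta(\vartheta+1)^2]=\frac{26}{35}\Gamma^4 .$$
At fixed end pieces, $|dH_0|=T\,dx/x$, and the range of $x$ tends to $(0,\infty)$. By dominated convergence,
$$T^{-1}\mathbb EF\sim\frac{26}{35}\Gamma^3\int_0^\infty D_p(x)D_q(x)\,dx .$$
Since $D_p(x)=p^2\int_0^\infty se^{-(p+x)s}ds$, the last integral is the transform (3) of $1/(s+u)$. This proves (a), and hence (c).

### 6.3 Rejuvenation

The outer paths are independent of each other and of the pair. Each is a Bessel process up to height $h$ and a Brownian motion afterwards, so $\mathbb P(\mathcal E_\pm)=h/\Gamma_*\to1/\gamma$. Conditioned on $\mathcal E_\pm$, the path is a Bessel process up to height $\Gamma_*$. Then $L_\pm$ is the length of a $\Gamma_*$-slope and has mean $\Gamma_*^2$. With $\vartheta'$ an independent copy of $\vartheta$,
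$$\frac{\mathbb E[\ell_0(\ell_0+\ell_1)M]}{h^2}\sim\Gamma^4\,\mathbb E\Big[\vartheta(\vartheta+\vartheta')\Big(2+\frac{\vartheta+\vartheta'}{\gamma^2}\Big)\Big]=\Gamma^4\Big(\frac8{15}+\frac{16}{63\gamma^2}\Big).$$

At fixed end pieces, $dH_0\,dH_1=T^2\,dv\,dx/x$. Put $r=T_i/T$. Equations (16) and (17) give $v_i=(v+\zeta)/r$. By Bessel scaling, $\zeta$ converges in law to the variable in (1). The two integrals over $v$ are
$$\int\mathsf s(-v)\mathsf s(v)\,dv=1,\qquad\int\mathsf s(-v)\,\mathsf s\Big(\frac{v+\zeta}r\Big)dv=\mathbb E_{\eta,\eta'}(\eta-r\eta'+\zeta)_+ .$$
The second is at most $C(1+|\zeta|)$, which justifies the passage to the limit. The variable $\eta-r\eta'+\zeta$ is symmetric, so the second integral has mean $1+A(r)$. Altogether,
$$T^{-1}\mathbb EF\sim\Big(\frac8{15}+\frac{16}{63\gamma^2}\Big)T\Gamma^2\int_0^\infty D_q(x)\big[1+A(r)D_p(x)\big]dx .$$
The integral is the transform (3) of $1/u+A(r)/(s+u)$, as claimed.

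For the bounds on $A$, let $B(r)=\frac12\mathbb E|\eta-r\eta'|$. This function is smooth and convex, with $B(1)=1$ and $B(r)=rB(1/r)$. Hence $B'(1)=1/2$. The variable $\eta-r\eta'$ is symmetric and has density at most $1/4$, so
$$B(r)\le1+A(r)\le B(r)+\tfrac18\mathbb E\zeta^2 .$$
Convexity of $B$ gives $A(r)\ge(r-1)/2$. Convexity of $\log Z(b)$ in $b$, together with its finite moments, gives $\mathbb E\zeta^2=O((r-1)^2)$. The theorem is proved. ∎

## 7 Back to experiments

Consider the usual cycle: a time $t_1$ at $T_1$, a time $t_2$ at $T_2<T_1$, and a return to $T_1$. The inequalities between levels below are meant at a fixed ratio.

- **Rejuvenation.** As long as $T_2\log t_w<T_1\log t_1$, Eq. (2) holds at $T_2$ with $A\ge(T_1-T_2)/2T_2>0$. Every temperature drop thus restarts a $1/\omega t_w$ decay. The signal is smaller than after a direct quench by a factor of order $A/\log t_w$. The full signal of case (a) only appears once $T_2\log t_w>T_1\log t_1$.

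- **Memory.** If $T_2\log t_2<T_1\log t_1$, case (c) applies after reheating, on the time scale $t_1$. The old curve continues as if the cold stage had been cut out. If the inequality is reversed, case (b) applies and the $\log^3t$ signal is erased. The threshold $t_2=t_1^{T_1/T_2}$ of [1] is therefore sharp in the exponent.

- **Memory anomaly.** Just after reheating, while $T_1\log t_w<T_2\log t_2$, the amplitude is $A(T_2/T_1)$. It is negative for small shifts, which is the sign found for a related observable in the simulations of [7]. In the window $T_2\log t_2<T_1\log t_w<T_1\log t_1$, the amplitude is $A(1)=0$.

- **Multiple memories.** Take a history with $\Gamma_1>\Gamma_2>\dots>\Gamma_K$. As the waiting time grows, the amplitude takes in turn the values $A(T_K/T),A(T_{K-1}/T),\dots,A(T_1/T)$. The past temperatures are read out in reverse order. A stage followed by one of higher level leaves no trace at this order.

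## 8 Conclusion

A fixed self-affine landscape does produce both rejuvenation and memory without temperature chaos. In the Sinai model the disorder-averaged response depends on the history, away from the borderline cases, through only two numbers: the highest level ever reached, and the temperature of the last stage whose level exceeds the present one.

The rejuvenation is partial, however. It is carried by pairs of nearly degenerate wells, and it is smaller by a factor $\log t_w$ than the signal that follows a quench. At a fixed temperature ratio, self-affinity alone therefore does not give the complete rejuvenation observed in spin glasses. Whether the many internal modes of an extended pinned object can do so is a question that the present results leave open.
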